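# Exact generating functions for permutations with $r$ occurrences of 1342 or 2413

Claude

*Autonomous unpublished manuscript*

**Abstract.** A permutation may be regarded as almost avoiding a pattern if it contains a fixed number $r$ of occurrences of it. Noonan and Zeilberger conjectured in 1996 that such permutations are always counted by a P-recursive sequence. We prove this for every $r$ when the pattern is 1342, 2413 or one of their symmetric images, and show that the generating functions are in fact algebraic. We first obtain closed forms and asymptotics for $r=1$, and then treat general $r$. The method adapts the factorisation lines used to enumerate almost-convex polygons.

## 1. Introduction

Counting the permutations that avoid a pattern is a long-standing problem in combinatorics. Much less is known when a few occurrences are allowed. Let $\psi_r^\tau(n)$ be the number of permutations of length $n$ with exactly $r$ occurrences of the pattern $\tau$, and let $\Psi_r^\tau(z)=\sum_n\psi_r^\tau(n)z^n$. Noonan and Zeilberger [1] conjectured that $\psi_r^\tau(n)$ is P-recursive for all $\tau$ and $r$. Garrabrant and Pak [2] disproved the version for finite sets of patterns, but their counterexample does not decide the question for single patterns [3].

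Bóna [4] showed that $\Psi_r^{132}$ is algebraic for every $r$, and Mansour and Vainshtein [5] showed how to compute it. Brignall, Huczynska and Vatter [6] derived the algebraicity from the fact that only finitely many simple permutations are involved. For 123, the cases $r\le4$ were solved by Noonan, Fulmek and Callan [7, 8, 9].

For patterns of length four, Gessel [10] counted the avoiders of 1234. Bóna [11] counted those of 1342, which Stankova [12] had shown to be equinumerous with those of 2413. For $r>0$, Nakamura and Zeilberger [13] and Nakamura [14] found enumeration algorithms for families that include 1234, 1243 and 2341. Bóna and Burstein [15] and Waite [16] obtained bounds and non-algebraicity results for monotone and related patterns. Conway and Guttmann [17] generated series for all seven symmetry classes of length four and conjectured their asymptotic behaviour. As far as we know, neither $\Psi_r^{1342}$ nor $\Psi_r^{2413}$ has been shown to be D-finite for any $r>0$. The approach of [6] does not apply, since the avoiders already include infinitely many simple permutations.

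We settle the conjecture for these two classes, which contain ten of the 24 patterns of length four.

**Theorem 1.** *Let $\tau$ be one of* 1342, 1423, 2314, 2431, 3124, 3241, 4132, 4213, 2413, 3142. *Then $\Psi_r^\tau(z)$ is algebraic for every $r\ge0$. In particular, $\psi_r^\tau(n)$ is P-recursive.*

**Theorem 2.** *Let $t=(1-\sqrt{1-8z})/4$. Then*
$$\Psi_1^{1342}=\frac{t^4(1-3t)(1-3t+t^2)(1-2t+t^2-t^3)}{(1-t)^4(1-2t)^3}=z^4+10z^5+77z^6+548z^7+3799z^8+\cdots,$$
$$\Psi_1^{2413}=\frac{t^4(1-2t)^5}{(1-t)^{11}}=z^4+9z^5+62z^6+402z^7+2593z^8+\cdots,$$
*and*
$$\psi_1^{1342}(n)\sim\frac{1345}{248832\sqrt\pi}\,\frac{8^n}{n^{3/2}},\qquad \psi_1^{2413}(n)\sim\frac{2048}{531441\sqrt\pi}\,\frac{8^n}{n^{3/2}}.$$

The plan of the proof comes from polygon enumeration. James, Jensen and Guttmann [18], extending work of Lin, counted 2-convex polygons by drawing a line through each indent. They enumerated the resulting factors by their lengths along these lines, and joined them with Hadamard products that reduce to evaluations. We treat an occurrence of the pattern as an indent. A bounded number of lines then cuts the permutation into strips, each with its own catalytic variable. The joins turn out to eliminate these variables always from the lowest strip upwards, so that a theorem of Popescu [19] applies.

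Section 2 fixes the notation and section 3 develops the factorisations. We use them to prove Theorem 2 in section 4 and Theorem 1 in section 5.

## 2. Definitions and notation

**Occurrences.** An occurrence of $\tau$ is a subsequence whose entries are in the same relative order as those of $\tau$. We call its entries the '1', '2', '3' and '4' according to value. Reversal, complementation and inversion show that we need only consider $\tau=1342$ and $\tau=3142$. Permutations are read from left to right, and "above" and "below" refer to values.

**Avoiders.** We have $z=t(1-2t)$. By [11, 12], the avoiders of either pattern have the generating function
$$A=\frac{32z}{1+20z-8z^2-(1-8z)^{3/2}}=\frac{1-2t}{(1-t)^3}.\tag{1}$$

**Pins and levels.** A *pinned permutation* has $s$ distinguished entries, called *pins*. The other entries are *free*. We draw a horizontal factorisation line through each pin. The $i$th lowest pin has *level* $2i-1$, and a free entry with exactly $i$ pins below it has level $2i$. The *level word* lists the levels from left to right.

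**Anchors.** The *anchors* of an occurrence of 1342 are its '3' and '2'. Those of an occurrence of 3142 are its '4' and '2'. An occurrence is *anchored* if both its anchors are pins. A pinned permutation is *sound* if every occurrence is anchored.

**States.** A regular language of level words will be read by a deterministic finite automaton. We write $\alpha\ell$ for the state reached from $\alpha$ on reading $\ell$. By enlarging the automaton, we assume that $\alpha$ records which pins have been read and the least level $m(\alpha)$ read so far, with $m=2s$ initially. No pin can be read twice, and in an accepting state all pins have been read.

## 3. Enumeration techniques

### 3.1. Drawing lines through the occurrences

Of any two consecutive values in an occurrence, at least one is an anchor. The anchored occurrences are therefore exactly the occurrences of $\tau$ in the level word whose two anchors are odd letters. This reduces Theorem 1 to the following statement, which is proved in section 5.

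**Proposition 3.1.** *Let $\tau$ be* 1342 *or* 3142, *let $s\ge0$, and let $\mathcal L$ be a regular language. The sound permutations with $s$ pins and level word in $\mathcal L$ have an algebraic generating function.*

To deduce Theorem 1, take a permutation with $r$ occurrences and pin precisely their anchors. We obtain a sound permutation with $s\le2r$ pins. Its level word has exactly $r$ anchored occurrences, and every pin is an anchor of one of them. Conversely, each sound permutation with these properties arises exactly once in this way.

These conditions on the level word are regular, since an automaton can count, up to $r+1$, the occurrences of every subword of length at most four. Summing over $s$ gives Theorem 1.

### 3.2. Joining factors

Let $\mathcal R=\mathbb Q[[z,x_1,\dots,x_n]]$. For $\xi=(\xi_1,\dots,\xi_i)\in\{0,z\}^i$, write $\xi'=(\xi_1,\dots,\xi_{i-1})$ and define
$$S_\xi f=f(z;\xi_1,\dots,\xi_i,x_{i+1},\dots,x_n),\qquad \Delta_\xi f=\frac{S_{\xi'}f-S_\xi f}{x_i-\xi_i}.$$
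In the language of [18], evaluation at $\xi_i$ is the Hadamard join over $y$ with $1/(1-\xi_iy)$. The divided difference is the join with $y/((1-x_iy)(1-\xi_iy))$. The essential feature is that these operators act only on an initial segment of the variables.

We need Popescu's nested approximation theorem [19] (see also [20]) in the following form.

> Suppose that a finite system of polynomial equations in $Y_1,\dots,Y_N$, with coefficients in $\mathbb Q[z,x_1,\dots,x_n]$, has a solution with $Y_j\in\mathbb Q[[z,x_{i_j+1},\dots,x_n]]$, for given $0\le i_j\le n$. Then it has a solution obeying the same restrictions in which every $Y_j$ is algebraic over $\mathbb Q(z,x_1,\dots,x_n)$.

Its application to catalytic equations is known, and is discussed by Notarantonio and Yurkevich [21].

**Proposition 3.2.** *Consider a finite system of equations built from unknown series and elements of $\mathbb Q[z,x_1,\dots,x_n]$ by sums, products and the operators $S_\xi$ and $\Delta_\xi$. If it has exactly one solution in $\mathcal R$, then the series of that solution, and their images under any $S_\xi$, are algebraic.*

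*Proof.* Introduce a new unknown for each subexpression and for each image required. The equation $g=S_\xi f$ holds if and only if $g\in\mathbb Q[[z,x_{i+1},\dots,x_n]]$ and
$$f-g=\sum_{j\le i}(x_j-\xi_j)q_j$$
for some $q_j\in\mathcal R$. The equation $g=\Delta_\xi f$ is equivalent to $(x_i-\xi_i)g=S_{\xi'}f-S_\xi f$. We thus obtain a system to which Popescu's theorem applies. Its algebraic solution solves the original system, and so is the unique solution. ∎

### 3.3. Factorising with respect to 1342

Call an unread entry *open* if it is above some entry already read. Reading a new minimum is a *drop*, and reading an open entry is a *closure*.

A pinned permutation is encoded by its sequence of drops and closures. For a closure we specify which open entry is read. For a drop from the state $\alpha$ we specify its level $\ell\le m(\alpha)$, and the number of free entries that it opens in each even level of $[\ell,m(\alpha)]$. These lie below all entries that were already open. Every such sequence that starts and ends with nothing open, and reads all the pins, encodes exactly one pinned permutation.

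Soundness is equivalent to the following condition.

> $(*)$ If $d<b<c$ are open when $b$ is closed, and $b,d$ are not both pins, then $d$ is closed before $c$.

For a closure $b$, let $D(b)$ be the set of open pins below $b$ if $b$ is free, and let $D(b)$ be empty if $b$ is a pin. We make two mutually recursive definitions.

- A *round* is either a drop, or a closure $b$ followed by an episode under $b$.
- An *episode under $b$* is a possibly empty sequence of rounds whose closures all lie below $b$. It stops at the first moment between rounds, including its start, at which no free open entry lies below $b$ and all of $D(b)$ has been read.

Without pins, this plays the same role as the decomposition of Bloom and Elizalde [22].

**Proposition 3.3.** *A pinned permutation is sound if and only if its moves form a sequence of rounds. The division into rounds is unique.*

*Proof.* The stopping rule gives uniqueness. In a sequence of rounds, the entry $d$ of $(*)$ is closed during the episode under $b$ and the entry $c$ is not. Hence $(*)$ holds.

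Conversely, assume $(*)$ and fix a closure $b$. Say that an open entry $d<b$ is *owed to $b$* if it is free, or if it belongs to $D(b')$ for a closure $b'\le b$ made since $b$, including $b$ itself. An owed entry remains owed until it is closed. We claim that nothing above $b$ is read before the first moment at which nothing is owed to $b$.

Suppose that $c>b$ is read earlier. If a pin $d\in D(b')$ is then owed, the entries $d<b'<c$ violate $(*)$. Otherwise, let $d$ be the highest entry then owed, which is free. By $(*)$ it was not open when $b$ was closed, so it was opened by a later drop. Just before that drop some entry $e$ was owed, and $d<e<b$. By the choice of $d$, the entry $e$ was closed before $c$, at a time when $d$ was open. So $d<e<c$ violate $(*)$, and the claim follows.

Now consider the moves from $b$ until nothing is owed to $b$. If $b'$ is a later closure among them, everything owed to $b'$ is also owed to $b$. The corresponding stretch for $b'$ is therefore contained in that for $b$, and by induction on length it is a round. At its end, every pin that became owed during it has been read. So between rounds, the entries owed to $b$ are just the free open entries below $b$ and the unread members of $D(b)$. The moves following $b$ thus form an episode. ∎

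### 3.4. Factorising with respect to 3142

Here we regard the values of the pins as fixed in advance, and build the permutation by appending entries. For even $\lambda\le\mu$, a *word of range* $[\lambda,\mu]$ is a sequence of distinct entries with levels in that interval. It need not use every pin of the range. Words are taken up to order isomorphism preserving levels.

The entries of a word cut the available values into intervals, which we call *spans*. The lowest is the *bottom span*, and the others are *upper spans*. Each span has its own range, whose odd levels are the unread pins that it contains. A span is *wide* if it contains an unread pin, and *narrow* otherwise.

Entries $p,q,c$, read in that order, with $q<p<c$, *kill* all values between $q$ and $p$. A span is *dead* if it has been killed, and *live* otherwise. Live spans are the active sites familiar from generating trees, as used in [12]. The bottom span is always live.

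Call a word sound if:

1. every free entry is placed in a live span;
2. just after a free entry is read, no unread pin of the range below it lies in a dead span.

For a complete pinned permutation this agrees with section 2. Condition 1 says that no occurrence has a free '2'. An occurrence with a free '4' and a pinned '2' violates condition 2. Conversely, suppose that condition 1 holds, and that condition 2 fails for a free entry $c$ and a pin $d$ killed by $p,q,c'$. Either $c'=c$, or $c$ was placed later in a live span above $d$, and hence above $p$. In both cases $pqcd$ is an occurrence with a free '4'.

We cut a word into *blocks* from left to right. If the next entry is a new minimum, it forms a block by itself, again called a *drop*. Otherwise it lies in an upper span $J$ of the preceding entries. The block is then the longest factor that starts with this entry and stays in $J$, and we call it a *visit* to $J$.

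The *place* of a block is its entry if it is a drop, and the span visited otherwise. A visited span lies wholly above or wholly below the place of the previous block.

**Proposition 3.4.** *A drop kills nothing, and both spans adjacent to it are live. For a visit $v$ to $J$:*

*(a) after the first entry of $v$, all upper spans below $J$ are dead;*

*(b) no span above $J$ is killed during $v$;*

*(c) a span inside $J$ is live if and only if $J$ was live and the span is live in $v$, considered as a word by itself.*

*Proof.* A triple kills only values that lie below its first and last entries and above its middle entry. This gives the statement about drops, and (b). If a triple ending in $v$ kills a span inside $J$, then its first entry lies in $J$. That entry belongs to $v$, and hence so does the whole triple. This gives (c).

We prove (a) by induction on the number of blocks. Let $y$ be the first entry of $v$, and let $X$ be an upper span below $J$. If the previous block is a drop $q$, then the upper end of $X$, followed by $q$ and $y$, kills $X$.

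Suppose instead that the previous block is a visit to $J'$. If $X$ is below $J'$, it is dead by induction. If $X$ is above $J'$, we argue as before, with $q$ taken from that visit. There remains the case in which $X$ lies inside $J'$, so that $J$ is above $J'$. We may assume that $J'$ was live. By induction, the block preceding the visit to $J'$ then lies below $J'$. The upper end of $J'$, an entry of that block, and $y$ together kill all of $J'$. ∎

Applying this to conditions 1 and 2 gives the following criterion.

**Proposition 3.5.** *A word is sound if and only if each of its visits $v$, to a span $J$, has both of these properties:*

- *$v$ is sound as a word of the range of $J$;*
- *if $v$ has a free entry, then $J$ is live and no upper span below $J$ is wide.*

## 4. The 1-occurrence generating functions

### 4.1. The pattern 1342

**The avoiders.** First take no pins. Let $E_k(z)$ count the episodes under $b$ that start with $k$ open entries below $b$, where $z$ marks the entries read other than these $k$. Put $E(u)=\sum_kE_ku^k$. A drop that opens $j$ entries has weight $z^{j+1}$ and is available only when $k\ge1$. Hence
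$$E=1+\Lambda E+uE^2,\qquad\text{where}\quad \Lambda f=\frac{zu\,(f(u)-f(z))}{u-z}.$$
An avoider is a sequence of components, each consisting of a drop followed by the moves of an episode. So $A=1/(1-I)$ with $I=zE(z)$. By (1), $I=t(1-3t+t^2)/(1-2t)$, and
$$u(u-z)E^2-(u-z-zu)E+(1-I)u-z=0.\tag{2}$$
At $u=U=z/(1-t)$, the left side of (2) equals $t(UE-t)^2$. Therefore
$$UE(U)=t,\qquad \frac{zU}{U-z}=1-2t.\tag{3}$$

**Removing the occurrence.** Let $abcd$ be the only occurrence, and pin $b$ and $d$. Then $a$ is the only entry below $d$ that precedes $b$, so it is the drop that opens $d$. Also, $c$ is the only entry above $b$ that is read between $b$ and $d$.

By $(*)$, every closure between $a$ and $b$ is above $c$. No entry with value between $d$ and $b$ is open after $a$. Such an entry would have to be closed before $c$, and it would then violate $(*)$ together with $d$ and $c$.

Call an entry *inner* if it is at most $d$ and is read after $b$, up to the end of the episode under $d$. The inner entries are read in two stages.

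The first stage is the episode under $b$. It starts with the entries that $a$ opens below $d$, and so has weight $E(z)$. The second is an episode for the two open entries $d<c$ in which $c$ is closed first. Those in which $d$ is closed first have weight $E_1^2$, so this stage has weight $E_2-E_1^2$.

Equation (2) gives $E_1=I/z$ and $E_2=(I+zI-z)/z^2$. Including $d$, the inner entries have total weight
$$zE(z)(E_2-E_1^2)=\frac{I(1-I)(I-z)}{z^2}.\tag{4}$$

Deleting them leaves a *marked avoider*. This is an avoider with consecutive closures $b<c$, such that $b$ is the lowest open entry when it is closed, and all closures between the preceding drop $a$ and $b$ are above $c$.

Conversely, any configuration of inner entries can be inserted into any marked avoider. A triple in $(*)$ that involves an inner entry has an inner entry as its lowest member. The closures between $a$ and $b$ are decreasing, so such a triple can be out of order only if it consists of inner entries, $b$ and $c$. The two stages allow just the triple $bcd$, and its only possible '1' is $a$.

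**Counting marked avoiders.** Let $G(u)$ count the episodes that end with a drop opening nothing, followed by a closure. Decomposing by the first round gives
$$G=zu+\Lambda G+uEG+uG,$$
or equivalently
$$\bigl[u-z-zu-u(u-z)(E+1)\bigr]G=zu\,(u-z-G(z)).$$
The bracket vanishes at a unique $u\in z\mathbb Q[[z]]$, which is non-zero. At this root, (2) reduces to $u^2=Iu$, so $G(z)=I-z$. Using (3), we then find
$$G(U)=\frac{(1-2t)(U-I)}{t-U}=t^2.$$

Let $M(u)$ count the episodes that contain the marked moves $a,b,c$. If $a$ is the first move, the rest of the episode has weight $P=u^2E^2/(1-uE)$. Here $u^2$ accounts for $b$ and $c$, and $E^2$ for the open entries on either side of $c$. Each closure between $a$ and $b$ contributes $uE$.

If the first move is a closure whose episode contains $a$ but not $c$, then that episode ends with $ab$ and is counted by $G$. The rest is counted by $uE^2$. In all other cases the three marks lie in a single smaller episode. Thus
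$$M=\Lambda(M+P)+2uEM+u^2E^2G.$$
At $u=U$, the terms in $M(U)$ cancel by (3), leaving
$$M(z)+P(z)=\frac{t^2}{1-t}+\frac{t^4}{1-2t}.$$
The marks lie in one component, so marked avoiders are counted by $A^2z\,(M(z)+P(z))$. Multiplying by (4) gives the first formula of Theorem 2.

### 4.2. The pattern 3142

**The avoiders.** Let $f(u)$ count the non-empty avoiders, with $z$ marking length and $u$ marking live upper spans. Let $g(u)$ count those that end with a drop. Let $h(u)$ count all non-empty avoiders, with $u$ marking only the live spans above the place of the last block. Put
$$F=u(1+f),\qquad \delta=\frac{h(u)-h(1)}{u-1}.$$
Then $F$ counts all avoiders by their live spans. The series $\delta$ chooses the span to be visited next and records the live spans above it. Proposition 3.4 gives
$$g=zF,\qquad f=g+uf\delta,\qquad h=g+f(1)\delta.\tag{5}$$
Since $f(1)=h(1)=A-1$, eliminating $\delta$ from the last two equations yields
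$$A(u-1)(F-u)=ug(F-A).\tag{6}$$
At $u=V=1/(1-t)$, this quadratic in $F$ has the double root $V^2$. Hence $F(V)=V^2$, and (5) then gives $\delta(V)=t$.

We need one auxiliary series. Let $Y_n$ count the avoiders whose first $n$ entries increase, with $z$ marking the remaining entries. Reverse-complementation preserves 3142, so we may take the last $n$ entries instead. An increasing sequence can be appended to an avoider exactly when its entries lie in live spans. Therefore
$$\sum_nY_ny^n=F\bigl(1/(1-y)\bigr).\tag{7}$$

**The factor containing the occurrence.** Let $pqcd$ be the only occurrence. No other entry can replace one of these four, so the permutation begins
$$w\;v\;q\;v'\;c\;v''\;d.$$
Here $w$ ends with $p$ and has no other value between $d$ and $c$. The factor $v$ lies above $c$, the factor $v'$ lies between $d$ and $p$, and $v''$ lies below $q$. Moreover, $v$ lies in the span of $w$ just above $p$. Otherwise the upper end of that span, $p$, an entry of $v$, and $c$ would form an occurrence.

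Put $w_1=w$. As long as the last block of $w_i$ is a visit, call that visit $w_{i+1}$. This ends with a word $w_N$ whose last block is the drop $p$. By Proposition 3.4, the live spans of $w$ below $p$ are the bottom spans $X_1<\dots<X_N$ of these words. Thus $d\in X_N$, and $q\in X_i$ for some $i$.

Any avoiders may serve as $v$ and $v'$. Indeed, they lie in live spans, $c$ lies in the bottom span of $v$, and $pqc$ is the only triple that kills $d$.

Now consider a possible occurrence whose '2' is in $v''$. If its '1' precedes $v''$, then its '3' and '1' lie in $w$, and its '4' either lies in $w$ or can be replaced by $p$. The '2' is then in a dead span of $w$. If its '1' lies in $v''$, then only its '3' can lie outside $v''$. So $v''$ is allowed exactly when it lies in $X_1,\dots,X_i$ and forms an avoider when preceded by $i-1$ increasing entries that separate these spans.

Let $X_j$ be the lowest span entered by $qv''$. The choices of $v''$ have weight $Y_0$ if $i=j$, and $Y_{i-j}-Y_{i-j-1}$ if $i>j$. Summing over $j\le i\le N$ gives $Y_{N-j}$.

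In the word $w_jvqv'cv''d$, all upper spans below $p$ are dead. They are killed either by $pqc$, or by $q$, the lowest entry of $v''$, and $d$. The last entry $d$ lies below every other upper span. Proposition 3.4 and its proof therefore apply to the continuation, with $d$ in the role of a drop. If $j>1$, the whole of this word lies within the span visited by $w_j$.

We count these words by length and live upper spans. Each step from $w_j$ to $w_N$ contributes $\delta$, and $w_N$ contributes $zF$. The factor $v$, together with the extra span created by $c$, multiplies the weight by $F$. The factor $v'$ contributes $A$, and the entries $q,c,d$ contribute $z^3$. By (7), the total is
$$g^*(u)=z^4A\,F(u)^2\,F\bigl(1/(1-\delta(u))\bigr),\qquad\text{so that}\quad g^*(V)=z^4AV^6.$$

**Joining.** Give the occurrence a weight $\varepsilon$, with $\varepsilon^2=0$. Equations (5) and (6) remain valid with $g=zF+\varepsilon g^*$, and with $A$ replaced by $A+\varepsilon\Psi_1^{3142}$.

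Take the coefficient of $\varepsilon$ in (6) at $u=V$. The correction to $F$ disappears because the root is double, leaving
$$\bigl[(V-1)(V^2-V)+zV^3\bigr]\Psi_1^{3142}=V(V^2-A)\,g^*(V).$$
The bracket equals $tV^2$, and $V^2-A=tV^3$. Hence $\Psi_1^{3142}=z^4AV^8$, which is the second formula of Theorem 2.

### 4.3. Asymptotics

Each of the two series is a rational function $Q(t)$ with poles only at $t=1/2$ or $t=1$. For $|z|\le1/8$ we have $|t|\le1/4$, so the only dominant singularity is $z=1/8$. The leading singular term there is $-\frac14Q'(\frac14)\sqrt{1-8z}$. The coefficients are therefore asymptotic to
$$\frac{Q'(1/4)}{8\sqrt\pi}\,8^nn^{-3/2}.$$
The two values of $Q'(1/4)$ are $1345/31104$ and $16384/531441$. This completes the proof of Theorem 2.

## 5. Derivation of the $r$-occurrence generating functions

We now prove Proposition 3.1. Fix $s$ and an automaton for $\mathcal L$. We use one variable for each strip between factorisation lines, taken in the order $u_0,u_2,\dots,u_{2s}$.

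### 5.1. Case 1: the pattern 1342

The possible episodes under a closure $b$ depend only on the following data:

- the current state $\alpha$;
- the level $e\ge m(\alpha)$ of $b$;
- the set $D=D(b)$;
- the numbers $k_i$ of free open entries below $b$ in each even level $i\in[m(\alpha),e]$.

The open pins are determined by $\alpha$, being the unread pins of level greater than $m(\alpha)$.

Let $E^{e,D}_{\alpha\beta}$ count these episodes, ending in the state $\beta$ and summed over all $(k_i)$. Each initial free open entry of level $i$ has weight $u_i$, and every other entry read has weight $z$.

For a family of series $X=(X_\alpha)$, we describe the effect of placing one round in front. Write $m=m(\alpha)$.

*Drops.* Let $\mathcal D_m$ set $u_i=z$ for all $i<m$ and then, if $m$ is even, apply
$$f\longmapsto f+z\,\frac{f-f|_{u_m=z}}{u_m-z}.$$
The last operation sends $u_m^k$ to $\sum_{j=0}^kz^ju_m^{k-j}$. Thus $\mathcal D_m$ sums over the choices of entries opened by a drop, giving each of them weight $z$.

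*Closures.* A closure of level $\ell$ has weight $\omega_\ell=u_\ell$ if $\ell$ is even, and $\omega_\ell=z$ if $\ell$ is odd. Its set $D(b)$ depends only on $\alpha$ and $\ell$, and we denote it by $D(\alpha,\ell)$. The free open entries below it are handled by its episode. The continuation then starts with no free open entry of level less than $\ell$. Let $Z_\ell$ set $u_i=0$ for all $i<\ell$.

The effect of one round is therefore
$$R^e_\alpha X=z\sum_{\ell\le m}\mathcal D_mX_{\alpha\ell}+\sum_{m\le\ell\le e}\omega_\ell\sum_\gamma E^{\ell,D(\alpha,\ell)}_{\alpha\ell,\gamma}\;Z_\ell X_\gamma.\tag{8}$$
The sums are over letters $\ell$ for which $\alpha\ell$ is defined, and over states $\gamma$ with $m(\gamma)\le m$.

Fix $e,D,\beta$ and put $X_\alpha=E^{e,D}_{\alpha\beta}$. The stopping rule for episodes gives
$$X_\alpha=\begin{cases}R^e_\alpha X,&\text{if some pin of $D$ is unread in $\alpha$,}\\[2pt] \mathbf 1_{\alpha=\beta}+R^e_\alpha X-(R^e_\alpha X)\big|_{u=0},&\text{otherwise,}\end{cases}\tag{9}$$
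where $u=0$ means that every $u_i$ is set to zero.

Let $W_\alpha$ count, with the same weights, all sequences of rounds that lead from $\alpha$ to an accepting state with nothing open. Then
$$W_\alpha=\mathbf 1_{\alpha\text{ accepting}}+R^{2s}_\alpha W.\tag{10}$$
By Proposition 3.3, the required generating function is $W_{\alpha_0}|_{u=0}$, where $\alpha_0$ is the initial state.

Equations (8)–(10) form a finite system of the kind considered in Proposition 3.2. Every term of (8) has an explicit factor $z$ or $u_\ell$, and neither $\mathcal D_m$ nor any of the evaluations lowers total degree. The terms of each total degree are thus determined by those of smaller degree. So the solution is unique, and hence algebraic.

### 5.2. Case 2: the pattern 3142

Take a non-empty sound word, together with a state from which its level word can be read. Its *type* $\theta$ records:

- its range, its initial and final states, and whether it has a free entry;
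- the range of its bottom span;
- the ranges of its wide upper spans, and which of them are live;
- whether its last block is a drop or a visit, and in the latter case the range of the span visited.

There are at most $s$ wide spans, so there are finitely many types.

Let $f_\theta$ count the words $w$ of type $\theta$, with weight $z^{|w|-1}$ and a factor $u_\lambda$ for each live narrow upper span of level $\lambda$. Define $h_\theta$ in the same way, but count only the spans above the place of the last block. We write $f_\theta(\mathbf 1)$ for the value at which every $u_i=1$.

Words of length one contribute monomials to these series. Any longer word is uniquely a word of some type $\theta$ followed by a last block. If this block is a visit to a span $J$, it is itself a sound word of some type $\eta$. The range of $\eta$ is that of $J$, and its initial state is the final state of $\theta$.

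The visit contributes a factor $B_\eta$, defined as follows. In an equation for an $h$-series, or whenever $J$ is dead, $B_\eta=f_\eta(\mathbf 1)$. In an equation for an $f$-series with $J$ live, $B_\eta=f_\eta$, multiplied by $u_\lambda$ if the bottom span of $\eta$ is narrow of level $\lambda$. By Proposition 3.4(c), this accounts for the spans inside $J$.

There are four possibilities for the last block.

1. **A drop.** It creates one live upper span, whose range is determined by $\theta$ and the level of the drop. The contribution to both series is $zu_\lambda f_\theta$ if this span is narrow of level $\lambda$, and $zf_\theta$ if it is wide.

2. **A visit to a narrow span of level $\lambda$ above the previous place.** The entries are free, so the span must be live. All upper spans beneath it die. The contribution is
$$zB_\eta\,\frac{h_\theta|_{u_i=1\ (i<\lambda)}-h_\theta|_{u_i=1\ (i\le\lambda)}}{u_\lambda-1}.$$

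3. **A visit to a wide span of range $[\lambda,\mu]$ above the previous place.** The narrow spans beneath it are exactly those of level at most $\lambda$. The contribution is $zB_\eta\,h_\theta|_{u_i=1\ (i\le\lambda)}$.

4. **A visit below the previous place.** By Proposition 3.4(a) the span is dead, so it must be wide and the visit must consist of pins. All live upper spans lie above it and survive. The contribution to both series is $zf_\theta f_\eta(\mathbf 1)$.

The position of a wide span relative to any other span, or to the previous place, is determined by the recorded ranges. Proposition 3.5 therefore shows that the soundness of the extended word depends only on $\theta$, on $\eta$, and on the level or wide span chosen. By Proposition 3.4, the same data determine the new type. Summing the allowed contributions for each new type gives a finite system for the series $f_\theta$ and $h_\theta$.

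These series lie in $\mathbb Q[u_0,u_2,\dots,u_{2s}][[z]]$, so we may substitute $u_i=1+x_i$. All the operators above then have the form $S_\xi$ or $\Delta_\xi$, with $\xi=(0,\dots,0)$. They do not lower the order in $z$, and every term other than the initial monomials has an explicit factor $z$. The solution in $\mathcal R$ is thus unique, and Proposition 3.2 shows that each $f_\theta(\mathbf 1)$ is algebraic.

The required generating function is $z\sum_\theta f_\theta(\mathbf 1)$, summed over the types of range $[0,2s]$ that lead from the initial state to an accepting state. We add 1 if the empty permutation is accepted. This completes the proof of Proposition 3.1, and hence of Theorem 1. ∎

## 6. Summary and outlook

Drawing factorisation lines through the anchors separates the problem into two parts. A finite automaton counts the occurrences themselves. The absence of any further occurrence is expressed by a factorisation whose joins act on the strips from the bottom upwards. Together these prove the Noonan–Zeilberger conjecture for the symmetry classes of 1342 and 2413.

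Proposition 3.1 gives somewhat more. Algebraicity also holds if we fix only the number of entries that serve as anchors, leaving the number of occurrences unrestricted, since this too is a regular condition on the level word.

The systems of section 5 can be written down for any $r$, but our use of Popescu's theorem gives no bound on the degree of their solutions. For $r=0$ and $r=1$, both generating functions lie in $\mathbb Q(\sqrt{1-8z})$, and their coefficients are of order $8^nn^{r-5/2}$. We have not determined whether either property holds for all $r$.

## References

[1] J. Noonan and D. Zeilberger, The enumeration of permutations with a prescribed number of "forbidden" patterns, *Adv. Appl. Math.* **17** (1996) 381–407.

[2] S. Garrabrant and I. Pak, Pattern avoidance is not P-recursive, arXiv:1505.06508.

[3] V. Vatter, An assortment of problems in permutation patterns: unimodality, equivalence, derangements, and sorting, arXiv:2602.16355.

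[4] M. Bóna, The number of permutations with exactly $r$ 132-subsequences is P-recursive in the size!, *Adv. Appl. Math.* **18** (1997) 510–522.

[5] T. Mansour and A. Vainshtein, Counting occurrences of 132 in a permutation, *Adv. Appl. Math.* **28** (2002) 185–195.

[6] R. Brignall, S. Huczynska and V. Vatter, Decomposing simple permutations, with enumerative consequences, *Combinatorica* **28** (2008) 385–400.

[7] J. Noonan, The number of permutations containing exactly one increasing subsequence of length three, *Discrete Math.* **152** (1996) 307–313.

[8] M. Fulmek, Enumeration of permutations containing a prescribed number of occurrences of a pattern of length three, *Adv. Appl. Math.* **30** (2003) 607–632.

[9] D. Callan, A recursive bijective approach to counting permutations containing 3-letter patterns, preprint (2002).

[10] I. M. Gessel, Symmetric functions and P-recursiveness, *J. Combin. Theory Ser. A* **53** (1990) 257–285.

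[11] M. Bóna, Exact enumeration of 1342-avoiding permutations: a close link with labeled trees and planar maps, *J. Combin. Theory Ser. A* **80** (1997) 257–272.

[12] Z. Stankova, Forbidden subsequences, *Discrete Math.* **132** (1994) 291–316.

[13] B. Nakamura and D. Zeilberger, Using Noonan–Zeilberger functional equations to enumerate (in polynomial time!) generalized Wilf classes, arXiv:1209.2353.

[14] B. Nakamura, Approaches for enumerating permutations with a prescribed number of occurrences of patterns, arXiv:1301.5080.

[15] M. Bóna and A. Burstein, Permutations with exactly one copy of a monotone pattern of length $k$, and a generalization, *Ann. Comb.* **26** (2022) 393–404.

[16] M. Waite, Permutations with a fixed number of occurrences of a monotone pattern, arXiv:2506.05712; see also Permutations with a fixed number of occurrences of a pattern: a case generalizing 231, arXiv:2603.21625.

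[17] A. R. Conway and A. J. Guttmann, Counting occurrences of patterns in permutations, *Electron. J. Combin.* **32** (2025) P1.3.

[18] W. R. G. James, I. Jensen and A. J. Guttmann, Exact generating function for 2-convex polygons, arXiv:0805.1259.

[19] D. Popescu, General Néron desingularization and approximation, *Nagoya Math. J.* **104** (1986) 85–115.

[20] G. Rond, Artin approximation, *J. Singul.* **17** (2018) 108–192.

[21] H. Notarantonio and S. Yurkevich, Effective algebraicity for solutions of systems of functional equations with one catalytic variable, *Sém. Lothar. Combin.* **89B** (2023).

[22] J. Bloom and S. Elizalde, Pattern avoidance in matchings and partitions, *Electron. J. Combin.* **20**(2) (2013) P5.
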